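\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmK}{Theorem K}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\md}{mod}
\newcommand{\AInt}{\overline{\mathrm{Int}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tM}{\widetilde M}
\newcommand{\U}{\mathrm U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title{A short proof of the classification of\\ amenable group actions on injective factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that cocycle actions of a discrete amenable group on an injective factor of any type are classified, up to strong cocycle conjugacy, by their centrally trivial part, module and characteristic invariant. The Rohlin partitions are given by an explicit formula and are estimated by summing two geometric series. Two applications of these partitions and an elementary lemma on Polish group actions then yield the theorem. Apart from standard facts on cores and ultrapowers, we quote only the description of the approximately inner and the centrally trivial automorphisms, which is also the starting point of Masuda's proof.
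\end{abstract}

\section{Introduction}

As usual in this subject, $G$ is a countable discrete group and $M$ is a factor with separable predual.

\subsection{The theorem}

A \emph{cocycle action} $(\alpha,v)$ of $G$ on $M$ consists of automorphisms $\alpha_g$ and unitaries $v(g,h)\in M$ such that $\alpha_e=\id$, $v(e,g)=v(g,e)=1$, and
\[
\alpha_g\alpha_h=\Ad v(g,h)\circ\alpha_{gh},\qquad v(g,h)v(gh,k)=\alpha_g(v(h,k))v(g,hk).
\]
It is \emph{strongly cocycle conjugate} to $(\beta,v')$ if there are unitaries $u_g\in M$ and an approximately inner automorphism $\theta\in\AInt(M)$ with
\begin{equation}\label{conj}
\Ad u_g\circ\alpha_g=\theta\beta_g\theta^{-1},\qquad u_g\alpha_g(u_h)v(g,h)u_{gh}^*=\theta(v'(g,h)).
\end{equation}

Let $\tM\supset M$ be the core of $M$, with dual action $(\vartheta_t)_{t\in\mathbb R}$. Each $\sigma\in\Aut(M)$ has a canonical extension $\tilde\sigma\in\Aut(\tM)$. The restriction of $\tilde\sigma$ to the centre of $\tM$ is the Connes--Takesaki module $\md(\sigma)$.

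A \emph{marking} of $(\alpha,v)$ on a normal subgroup $H\subset G$ is a family $a=(a_n)_{n\in H}$ of unitaries in $\tM$ with $a_e=1$ and $\tilde\alpha_n=\Ad a_n$. The \emph{characteristic cocycle} of $(\alpha,v,a)$ is the family $(\lambda,\mu,c)$ of central unitaries of $\tM$ defined by
\begin{equation}\label{char}
\begin{gathered}
\tilde\alpha_g(a_{g^{-1}ng})=\lambda(g,n)\,v(g,g^{-1}ng)v(n,g)^*\,a_n,\\
a_ma_n=\mu(m,n)\,v(m,n)\,a_{mn},\qquad \vartheta_t(a_n)=c_t(n)\,a_n .
\end{gathered}
\end{equation}
The invariant $\mathrm{Inv}(\alpha)$ consists of the normal subgroup $H=\{g:\tilde\alpha_g\text{ is inner}\}$, the map $g\mapsto\md(\alpha_g)$, and the \emph{characteristic invariant}. The last is the class of $(\lambda,\mu,c)$ modulo the coboundaries that arise from changing the marking on $H$.

\begin{thmA}[{\cite[Theorem 2.3]{M2}}]
Let $M$ be injective and $G$ amenable. Two cocycle actions $(\alpha,v)$ and $(\beta,v')$ of $G$ on $M$ with $\mathrm{Inv}(\alpha)=\mathrm{Inv}(\beta)$ are strongly cocycle conjugate.
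\end{thmA}

\subsection{Earlier proofs}

The classification of actions was first obtained one type at a time. It is due to Connes \cite{C1,C3}, Jones \cite{J} and Ocneanu \cite{O} in type II, to Sutherland and Takesaki \cite{ST} in type III$_\lambda$ with $\lambda\ne1$, and to Kawahigashi, Katayama, Sutherland and Takesaki \cite{KwST,KtST} in type III$_1$. Popa's subfactor theory \cite{P} gives another approach to outer actions of finitely generated groups in type II$_1$.

Masuda \cite{M1,M2} found a proof that does not depend on the type, based on the intertwining argument of Evans and Kishimoto \cite{EK}. To our knowledge it is the simplest existing proof of Theorem A. Later extensions, such as \cite{M3,N}, follow its strategy. It starts from the following theorem on single automorphisms, which is trivial in type I.

\begin{thmK}[{\cite{C1,C2}, \cite[Theorem 1]{KwST}}]
An automorphism $\sigma$ of an injective factor is approximately inner if and only if $\md(\sigma)=\id$. It is centrally trivial if and only if $\tilde\sigma$ is inner.
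\end{thmK}

Beyond Theorem K, the proof in \cite{M2} uses:
\begin{enumerate}\itemsep=0pt
\item[(a)] a Rohlin theorem, proved by a maximality argument from a lemma of Ocneanu that rests on Connes' theory of properly outer automorphisms;
\item[(b)] the McDuff property and a separate $2$-cohomology vanishing theorem;
\item[(c)] the existence of a model action for each value of the invariant;
\item[(d)] a reduction to ``quasi cocycle actions'' of $G/H$, and a reassembly of the $G$-action;
\item[(e)] an intertwining induction that carries nine conditions, followed by convergence estimates.
\end{enumerate}

\subsection{What is new}

We give a new proof of Theorem A. It keeps Theorem K as its starting point and replaces (a)--(e) by three short arguments, all given in full.

\begin{enumerate}
\item \emph{An explicit Rohlin partition} (Proposition \ref{rohlin}). It needs only that the action on the central sequence algebra is faithful. No proper outerness, maximality argument or tiling is involved. This replaces (a).
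\item \emph{A direct comparison of the two actions} (Proposition \ref{dense}). The approximate intertwiners from $\alpha$ to $\beta$ form a group that maps onto $G$. Equality of the characteristic cocycles makes $H$ lift to a normal subgroup, and one averaging over a Rohlin partition then does the rest. This replaces (b)--(d).
\item \emph{A Polish group acting on marked cocycle actions}. It is enough to check a qualitative property of each action separately (Proposition \ref{local}). The only iteration left is a choice of nested open sets (Lemma \ref{orbit}). This replaces (e).
\end{enumerate}

These arguments prove the following statement, in which injectivity plays no role.

\begin{thmB}
Let $H$ be a normal subgroup of $G$ such that $Q=G/H$ is amenable. Let $x=(\alpha,v,a)$ and $y=(\beta,v',b)$ be cocycle actions of $G$ on a factor $M$, marked on $H$, with the same characteristic cocycle. Assume that $\beta_g\alpha_g^{-1}\in\AInt(M)$ for all $g$, and that neither $\alpha_g$ nor $\beta_g$ is centrally trivial for $g\notin H$. Then there are unitaries $u_g\in M$ and $\theta\in\AInt(M)$ that satisfy \eqref{conj} and $u_na_n=\tilde\theta(b_n)$ for $n\in H$.
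\end{thmB}

\begin{proof}[Proof of Theorem A from Theorem B]
Since $\mathrm{Inv}(\alpha)=\mathrm{Inv}(\beta)$, we can choose markings on the common subgroup $H$ that have the same characteristic cocycle. The other hypotheses of Theorem B hold by Theorem K.
\end{proof}

Several ideas are borrowed. Lemma \ref{reindex} is a form of Ocneanu's reindexation \cite[Chapter 5]{O}, and the Shapiro-type averaging of cocycles over Rohlin partitions is as in \cite{O,M2}. The formula for our partition is a noncommutative version of correlated sampling \cite{B,KT}. The computations in Lemmas \ref{comm} and \ref{group}(ii) correspond to \cite[Lemmas 3.1 and 4.1]{M2}, and the fact that the conjugacy can match the markings was noted in \cite[\S3]{M3}. Lemma \ref{orbit} is a standard argument in the spirit of Effros \cite{E}.

\section{Preliminaries}

We recall some standard facts. See \cite{T} for (F1), \cite{HS,MT} for (F2), and \cite[Chapter 5]{O} for (F3). Fix a faithful normal state $\varphi$ on $M$ and put $\|m\|_\varphi=\varphi(m^*m)^{1/2}$. Fix a free ultrafilter $\omega$ on $\mathbb N$. Limits in the index $\nu$ are taken along $\omega$.

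\begin{enumerate}
\item[(F1)] The unitary group $\U(M)$ is Polish in the strong* topology, which on $\U(M)$ is given by $\|\cdot\|_\varphi$. The group $\Aut(M)$ is Polish in the topology of pointwise norm convergence on $M_*$. It acts continuously on $\U(M)$, and $\Ad\colon\U(M)\to\Aut(M)$ is continuous. The same holds for $\tM$.

\item[(F2)] The fixed point algebra of $\vartheta$ is $M$. The map $\sigma\mapsto\tilde\sigma$ is a continuous homomorphism, with $\tilde\sigma|_M=\sigma$ and $\widetilde{\Ad u}=\Ad u$ for $u\in\U(M)$. In particular, $\tilde\sigma$ fixes the centre of $\tM$ pointwise when $\sigma\in\AInt(M)$.

\item[(F3)] Let $I$ be the algebra of bounded sequences in $M$ that tend to $0$ strongly* along $\omega$. The ultrapower $M^\omega\supset M$ is the quotient by $I$ of the algebra of bounded sequences that multiply $I$ into itself on both sides. It is a von Neumann algebra with the state $\varphi((m_\nu))=\lim\varphi(m_\nu)$. The bounded sequences with $\|[m_\nu,\psi]\|\to0$ for all $\psi\in M_*$ define a von Neumann subalgebra $M_\omega$ that commutes with $M$. The restriction $\tau=\varphi|_{M_\omega}$ is a faithful normal trace, and $m_\nu\to\tau(m)1$ $\sigma$-weakly for $m=(m_\nu)\in M_\omega$. Unitaries of $M_\omega$ are represented by sequences of unitaries. Automorphisms of $M$ act termwise on $M^\omega$, preserving $M_\omega$ and $\tau$. An automorphism is centrally trivial exactly when it acts trivially on $M_\omega$.
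\end{enumerate}

We write $\|\cdot\|_2$ for $\|\cdot\|_\varphi$ on $M_\omega$. A sequence of unitaries with $\Ad u_\nu\to\sigma$ multiplies $I$ into itself, because the states $\varphi\circ\Ad u_\nu$ and $\varphi\circ\Ad u_\nu^*$ converge in norm. Let $N_\sigma\subset\U(M^\omega)$ be the set of classes of such sequences. It is nonempty for $\sigma\in\AInt(M)$. By (F1) and (F3),
\begin{equation}\label{N}
N_{\id}=\U(M_\omega),\qquad N_\sigma N_\rho\subset N_{\sigma\rho},\qquad \rho(N_\sigma)=N_{\rho\sigma\rho^{-1}},\qquad UmU^*=\sigma(m)
\end{equation}
for $U\in N_\sigma$ and $m\in M$. Also $u\in N_{\Ad u}$ for $u\in\U(M)$.

\begin{lem}\label{comm}
Let $U\in N_\sigma$, and let $\rho\in\Aut(M)$ satisfy $\tilde\rho=\Ad a$ with $a\in\U(\tM)$. Then $\tilde\sigma(a)a^*\in M$ and $U\rho(U^*)=\tilde\sigma(a)a^*$.
\end{lem}

\begin{proof}
Write $U=(u_\nu)$ with $\Ad u_\nu\to\sigma$. By (F2), the unitaries $u_\nu\rho(u_\nu^*)=(u_\nu au_\nu^*)a^*$ of $M$ converge strongly* to $\tilde\sigma(a)a^*$.
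\end{proof}

From now on we assume the hypotheses of Theorem B. Since $M$ commutes with $M_\omega$, the automorphisms $\alpha_g$ define a genuine action of $G$ on $M_\omega$. Lemma \ref{comm} with $\sigma=\id$ shows that $H$ acts trivially. We thus have an action $(\alpha_q)_{q\in Q}$ on $M_\omega$, and it is \emph{faithful} by hypothesis.

\section{Rohlin partitions}

A \emph{word} in a finite tuple $f=(f_i)$ of elements of $M_\omega$ is a finite product $P(f)$ of elements $\alpha_q(f_i)$ with $q\in Q$.

\begin{lem}\label{reindex}
Let $f^1,f^2,\dots$ be $r$-tuples of projections in $M_\omega$, and let $B\subset M^\omega$ be countable. There is an $r$-tuple $f$ of projections in $M_\omega$ such that, for all words $P$ and all $m\in B\cup\{1\}$,
\[
[P(f),m]=0,\qquad \varphi(P(f)m)=\varphi(m)\lim_{j\to\omega}\tau(P(f^j)).
\]
\end{lem}

\begin{proof}
Lift the elements of $Q$ to $G$, so that words can be evaluated on tuples in $M$. Represent $f^j$ by tuples $(f^{j,\nu})_\nu$ of self-adjoint contractions, and represent each $m$ by a sequence $(m_j)_j$. For fixed $j$ and $\nu\to\omega$, (F3) gives
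\[
\|[f_i^{j,\nu},\psi]\|\to0,\qquad [P(f^{j,\nu}),m_j]\to0\ \text{strongly*},\qquad \varphi(P(f^{j,\nu})m_j)\to\tau(P(f^j))\varphi(m_j).
\]
Measure the second convergence in the norm $\|z\|_\varphi+\|z^*\|_\varphi$. Enumerate the triples $(\psi,P,m)$, with $\psi$ in a countable dense subset of $M_*$. Choose $\nu(j)$ so that all errors are below $1/j$ for the first $j$ triples. Then $f=(f^{j,\nu(j)})_j$ is a tuple of self-adjoint elements of $M_\omega$ that satisfies both formulas. The second formula gives $\tau((f_i-f_i^2)^2)=0$, so the $f_i$ are projections.
\end{proof}

For a projection $p\in M_\omega$, let $\cA(p)$ be the von Neumann algebra generated by $1$ and all $\alpha_q(p)$. Given projections $p_1,p_2,\dots$ in $M_\omega$, apply Lemma \ref{reindex} to each $p_k$ in turn, viewed as a constant sequence, with $B$ the set of words in the projections already produced. We obtain \emph{independent copies} $f_1,f_2,\dots$ of $p_1,p_2,\dots$. This means that the algebras $\cA(f_k)$ commute with each other, that
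\[
\tau(m_1\cdots m_k)=\tau(m_1)\cdots\tau(m_k)\qquad(m_i\in\cA(f_i)),
\]
and that $\alpha_q(p_k)\mapsto\alpha_q(f_k)$ extends to a trace preserving isomorphism $\cA(p_k)\to\cA(f_k)$. The last property holds because corresponding words have equal traces.

\begin{prop}\label{rohlin}
Let $S\subset Q$ be finite and nonempty, and let $B\subset M^\omega$ be countable. There are projections $(E_s)_{s\in S}$ in $M_\omega$ with sum $1$ such that every $\alpha_q(E_s)$ commutes with $B$, and
\begin{equation}\label{overlap}
\tau\big(\alpha_q(E_s)E_{qs}\big)\ge\frac1{|S\cup qS|}\qquad\text{whenever } q\in Q\text{ and } s,qs\in S.
\end{equation}
\end{prop}

\begin{proof}
Fix $\varepsilon>0$ and put $K=S^{-1}S\setminus\{e\}$.

\emph{Step 1: one projection with almost orthogonal translates.}
For a nonzero projection $p\in M_\omega$ put $r_q(p)=\tau(p\alpha_q(p))/\tau(p)\in[0,1]$. Then $\|p-\alpha_q(p)\|_2^2=2\tau(p)(1-r_q(p))$. Since the action is faithful, for each $q\in K$ there is a nonzero projection $p_q$ with $r_q(p_q)<1$. Take independent copies of these projections, $l$ copies of each, and let $f$ be their product. Both $\tau$ and $r_q$ are multiplicative on such products. So $f\neq0$ and $r_q(f)\le r_q(p_q)^l$. For large $l$ we get
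\[
\tau(\alpha_s(f)\alpha_t(f))\le\varepsilon\,\tau(f)\qquad(s,t\in S,\ s\ne t).
\]

\emph{Step 2: the formula.}
Let $f_1,f_2,\dots$ be independent copies of $f$. For a finite set $T\subset Q$ and $t\in T$ put
\[
R^T_k=1-\bigvee_{s\in T}\alpha_s(f_k),\qquad E^T_t=\sum_{k\ge1}R^T_1\cdots R^T_{k-1}\,\alpha_t(f_k).
\]
(Think of $\alpha_t(f_k)$ as the event that trial $k$ selects $t$. Then $E_t^T$ is the event that the first trial to select a point of $T$ selects $t$.) The $k$th summand is a subprojection of $R_1^T\cdots R_{k-1}^T(1-R_k^T)$, and these projections are mutually orthogonal. So $E^T_t$ is a projection. Clearly
\begin{equation}\label{equiv}
\alpha_q(E^T_t)=E^{qT}_{qt}.
\end{equation}
The number $\pi_T=1-\tau(R_k^T)$ does not depend on $k$, and $\tau(f)\le\pi_T\le|T|\tau(f)$.

Let $s\ne t$ be in $S$. In the product $E^S_sE^S_t$, only pairs of summands with the same $k$ contribute. Hence
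\begin{equation}\label{upper}
\tau(E^S_sE^S_t)=\sum_{k\ge1}(1-\pi_S)^{k-1}\tau(\alpha_s(f)\alpha_t(f))\le\frac{\varepsilon\,\tau(f)}{\pi_S}\le\varepsilon .
\end{equation}
Now let $t\in S\cap T$. A product of two projections has nonnegative trace, so we get a lower bound for $\tau(E^T_tE^S_t)$ by keeping only the pairs with the same $k$. Since $\tau(R_k^TR_k^S)\ge\tau(R_k^T\wedge R_k^S)=1-\pi_{S\cup T}$,
\begin{equation}\label{lower}
\tau(E^T_tE^S_t)\ge\sum_{k\ge1}(1-\pi_{S\cup T})^{k-1}\tau(f)=\frac{\tau(f)}{\pi_{S\cup T}}\ge\frac1{|S\cup T|}.
\end{equation}
By \eqref{equiv} and \eqref{lower} with $T=qS$, the tuple $(E^S_s)_{s\in S}$ satisfies \eqref{overlap}.

\emph{Step 3: $\varepsilon\to0$.}
Apply Lemma \ref{reindex} to the tuples $(E^S_s)_{s\in S}$ constructed for $\varepsilon=1/j$. The resulting projections $E_s$ satisfy \eqref{overlap}, and their translates commute with $B$. By \eqref{upper}, $\tau(E_sE_t)=0$ for $s\neq t$, so they are mutually orthogonal. By \eqref{overlap} with $q=e$, each has trace at least $1/|S|$. So their sum is $1$.
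\end{proof}

Amenability enters only through the following consequence. The group $G$ acts on $Q$ by left translation.

\begin{cor}\label{average}
Let $F\subset G$ be finite, $\varepsilon>0$, and $B\subset M^\omega$ countable. There are a finite set $S\subset Q$ and projections $(E_s)_{s\in S}$ in $M_\omega$ with sum $1$, all of whose translates commute with $B$, such that
\[
\Big\|\sum_{s\in S}\xi(gs)\alpha_g(E_s)-\sum_{s\in S}\xi(s)E_s\Big\|_2<\varepsilon
\]
for every $g\in F$ and every map $\xi\colon Q\to B\cap\U(M_\omega)$.
\end{cor}

\begin{proof}
Choose a F{\o}lner set $S$ with $|S\cap gS|/|S\cup gS|>1-\varepsilon^2/4$ for $g\in F$, and apply Proposition \ref{rohlin}. Put $E_t=0$ for $t\notin S$, and $E'_t=\alpha_g(E_{g^{-1}t})$. The difference to be estimated is
\[
\sum_{t\in Q}\xi(t)(E'_t-E_t)=\sum_t E'_t(1-E_t)\xi(t)-\sum_t\xi(t)(1-E'_t)E_t .
\]
In each sum on the right, the terms are mutually orthogonal in $L^2(M_\omega,\tau)$. So each sum has squared norm $1-\sum_t\tau(E'_tE_t)$. By \eqref{overlap}, this is at most $1-|S\cap gS|/|S\cup gS|<\varepsilon^2/4$.
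\end{proof}

\section{The orbits of marked cocycle actions}

Regard $x$ and $y$ as points of the metrizable space
\[
\Omega=\Aut(M)^G\times\U(M)^{G\times G}\times\U(\tM)^H .
\]
The groups $\Gamma_0=\U(M)^G$ and $\AInt(M)$ act on all of $\Omega$ by
\begin{align*}
w\cdot(\alpha,v,a)&=\big(\Ad w_g\circ\alpha_g,\ \ w_g\alpha_g(w_h)v(g,h)w_{gh}^*,\ \ w_na_n\big),\\
\theta\cdot(\alpha,v,a)&=\big(\theta\alpha_g\theta^{-1},\ \ \theta(v(g,h)),\ \ \tilde\theta(a_n)\big).
\end{align*}
Acting by $w$ and then by $\theta$ is the same as acting by $\theta$ and then by $(\theta(w_g))_g$. So the Polish group
\[
\Gamma=\Gamma_0\rtimes\AInt(M)
\]
acts on $\Omega$. The action is continuous by (F1) and (F2). The conclusion of Theorem B reads $u\cdot x=\theta\cdot y$, so \emph{we must prove that $\Gamma x=\Gamma y$}.

For $z\in\U(M)$, the relations $\alpha_g\alpha_h=\Ad v(g,h)\circ\alpha_{gh}$ and $\tilde\alpha_n=\Ad a_n$ give
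\begin{equation}\label{inner}
(\Ad z)\cdot x=\big(z\alpha_g(z^*)\big)_{g\in G}\cdot x .
\end{equation}
In particular, $\Gamma_0x$ is dense in $\Gamma x$.

\subsection{The two orbits have the same closure}

Let $L=\{(U,g): g\in G,\ U\in N_{\beta_g\alpha_g^{-1}}\}$, with the product
\begin{equation}\label{prod}
(U,g)(V,h)=\big(v'(g,h)^*\,U\alpha_g(V)\,v(g,h),\ gh\big).
\end{equation}

\begin{lem}\label{group}
\textup{(i)} $L$ is a group, and the projection $L\to G$ is onto, with kernel $\U(M_\omega)$. Conjugation by $(U,g)$ acts on this kernel as $\Ad U\circ\alpha_g$.

\textup{(ii)} For $n\in H$, the unitary $d_n=b_na_n^*$ lies in $M$. The map $n\mapsto\hat n=(d_n,n)$ is a homomorphism from $H$ to $L$, and $\hat n\,(U,g)=(U,g)\,\widehat{g^{-1}ng}$ for all $(U,g)\in L$.
\end{lem}

\begin{proof}
(i) By \eqref{N}, the first entry of \eqref{prod} lies in $N_\rho$, where
\[
\rho=\Ad v'(g,h)^*\circ\beta_g\beta_h\alpha_h^{-1}\alpha_g^{-1}\circ\Ad v(g,h)=\beta_{gh}\alpha_{gh}^{-1}.
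\]
So the product is well defined. Since $U\alpha_g(m)=\beta_g(m)U$ for $m\in M$, the two bracketings of $(U,g)(V,h)(W,k)$ have first entries
\begin{gather*}
\big[v'(g,h)v'(gh,k)\big]^*\ U\alpha_g(V)\,\alpha_g\alpha_h(W)\ v(g,h)v(gh,k),\\
\big[\beta_g(v'(h,k))v'(g,hk)\big]^*\ U\alpha_g(V)\,\alpha_g\alpha_h(W)\ \alpha_g(v(h,k))v(g,hk).
\end{gather*}
These agree by the cocycle identities. The element $(1,e)$ is a unit. The projection to $G$ is onto because $\beta_g\alpha_g^{-1}\in\AInt(M)$, and its fibre over $e$ is the group $\U(M_\omega)$. Hence every element has a right inverse, and $L$ is a group. Finally, $(Z,e)(U,g)=(ZU,g)$ and $(U,g)(Z,e)=(U\alpha_g(Z),g)$, which gives the formula for conjugation.

(ii) We use that $x$ and $y$ satisfy \eqref{char} with the same $c$, $\mu$ and $\lambda$, in this order. First, $\vartheta_t(d_n)=d_n$, so $d_n\in M$. As $\Ad d_n=\beta_n\alpha_n^{-1}$, we have $\hat n\in L$. Second,
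\[
d_m\alpha_m(d_n)v(m,n)=b_mb_n(a_ma_n)^*v(m,n)=v'(m,n)\,d_{mn},
\]
so $\hat m\hat n=\widehat{mn}$. Third, fix $(U,g)\in L$ and $n\in H$, and put
\[
m=g^{-1}ng,\quad\sigma=\beta_g\alpha_g^{-1},\quad D=v(g,m)v(n,g)^*,\quad D'=v'(g,m)v'(n,g)^* .
\]
By \eqref{prod} and \eqref{N}, the identity $\hat n(U,g)=(U,g)\hat m$ is equivalent to
\[
D'd_n\,\alpha_n(U)U^*=\sigma\big(\alpha_g(d_m)D\big).
\]
By Lemma \ref{comm}, $\alpha_n(U)U^*=a_n\tilde\sigma(a_n)^*$, so the left side is $D'b_n\tilde\sigma(a_n)^*$. By \eqref{char}, $\alpha_g(d_m)D=\lambda(g,n)^*\tilde\alpha_g(b_m)a_n^*$. Since $\tilde\sigma$ fixes $\lambda(g,n)$, the right side is
\[
\lambda(g,n)^*\tilde\beta_g(b_m)\tilde\sigma(a_n)^*=D'b_n\tilde\sigma(a_n)^*.\qedhere
\]
\end{proof}

\begin{prop}\label{dense}
The point $y$ lies in the closure of $\Gamma_0x$.
\end{prop}

\begin{proof}
We construct an almost multiplicative section of $L\to G$ that extends $n\mapsto\hat n$. Start with any section $\ell_g=(U_g,g)$ such that $\ell_e=1$ and $\ell_{gn}=\ell_g\hat n$ for $n\in H$. One obtains it by choosing a lift of one element in each coset. By Lemma \ref{group}(ii), also $\ell_{ng}=\hat n\ell_g$. For $g,h,t\in G$ define elements of $\U(M_\omega)$ by
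\[
\zeta(g,h)=\ell_g\ell_h\ell_{gh}^{-1},\qquad \xi_g(t)=\ell_t\,\ell_{g^{-1}t}^{-1}\,\ell_g^{-1}.
\]
Then $\xi_g(t)$ depends on $t$ only through $tH$, so we regard $\xi_g$ as a function on $Q$. Moreover $\xi_n=1$ for $n\in H$. By cancellation, $\xi_g(t)\ell_g\cdot\xi_h(g^{-1}t)\ell_h=\xi_{gh}(t)\ell_{gh}$. With $\gamma_g=\Ad U_g\circ\alpha_g$ and $\eta_{g,h}(t)=\gamma_g(\xi_h(g^{-1}t))$, this says
\begin{equation}\label{shapiro}
\xi_g(t)\,\eta_{g,h}(t)\,\zeta(g,h)\,\xi_{gh}(t)^*=1 .
\end{equation}

Let $F\subset G$ be finite and $\varepsilon>0$. Apply Corollary \ref{average} with $B$ the set of all $U_g$, $\xi_g(t)$, $\eta_{g,h}(t)$ and $\zeta(g,h)$. Put
\[
A_g=\sum_{s\in S}\xi_g(s)E_s\in\U(M_\omega),\qquad W_g=A_gU_g,\qquad \ell'_g=A_g\ell_g=(W_g,g).
\]
Then $W_n=d_n$ for $n\in H$, and $\ell'_g\ell'_h=\zeta'(g,h)\ell'_{gh}$, where
\[
\zeta'(g,h)=A_g\,\gamma_g(A_h)\,\zeta(g,h)\,A_{gh}^* .
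\]
Since $U_g$ commutes with $\alpha_g(E_s)$, we have $\gamma_g(A_h)=\sum_s\eta_{g,h}(gs)\alpha_g(E_s)$. For $g\in F$, this is within $\varepsilon$ of $\sum_s\eta_{g,h}(s)E_s$ in $\|\cdot\|_2$. Substituting the latter sum for $\gamma_g(A_h)$ turns $\zeta'(g,h)$ into $1$, by \eqref{shapiro}. So $\|\zeta'(g,h)-1\|_2<\varepsilon$. By \eqref{prod}, $W_g\alpha_g(W_h)v(g,h)W_{gh}^*=v'(g,h)\zeta'(g,h)$, and therefore
\[
\|W_g\alpha_g(W_h)v(g,h)W_{gh}^*-v'(g,h)\|_\varphi<\varepsilon\qquad(g\in F,\ h\in G).
\]

Represent $W_g$ by unitaries $w_g^\nu$ with $\Ad w^\nu_g\to\beta_g\alpha_g^{-1}$, taking $w^\nu_n=d_n$ for $n\in H$. Consider the points $w^\nu\cdot x$. Their first component tends to $\beta$, and their third component equals $b$. For $\omega$-almost all $\nu$, their second component is within $\varepsilon$ of $v'$ on $F\times F$. As $F$ and $\varepsilon$ are arbitrary, every neighbourhood of $y$ meets $\Gamma_0x$.
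\end{proof}

\subsection{Small perturbations come from small elements of $\Gamma$}

\begin{prop}\label{local}
For every neighbourhood $\cV$ of $1$ in $\Gamma$, the set $\overline{\cV x}$ is a neighbourhood of $x$ in $\overline{\Gamma x}$.
\end{prop}

\begin{proof}
Since $\Gamma_0x$ is dense in $\overline{\Gamma x}$, it is enough to find an open set $O\ni x$ with $O\cap\Gamma_0x\subset\cV x$. Suppose that there is none. Then there are $w^\nu\in\Gamma_0$ with $w^\nu\cdot x\to x$ and $w^\nu\cdot x\notin\cV x$ for all $\nu$. Convergence of the three components gives, in turn,
\[
W_g:=(w_g^\nu)_\nu\in\U(M_\omega),\qquad W_g\alpha_g(W_h)=W_{gh},\qquad W_n=1\quad(n\in H).
\]
For the second identity we used that $v(g,h)$ commutes with $M_\omega$. It follows that $W_{gn}=W_g$, so $W_s$ is defined for $s\in Q$.

Choose a finite set $F\subset G$, a number $\varepsilon>0$ and a neighbourhood $\cV'$ of $\id$ in $\AInt(M)$ such that $u\theta\in\cV$ whenever $\theta\in\cV'$ and $u\in\Gamma_0$ satisfies $\|u_g-1\|_\varphi<\varepsilon$ for $g\in F$. Apply Corollary \ref{average} with $B=\{W_s:s\in Q\}$, and put
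\[
Z=\sum_{s\in S}W_sE_s\in\U(M_\omega).
\]
Then $W_g\alpha_g(Z)=\sum_sW_{gs}\alpha_g(E_s)$, so $\|W_g\alpha_g(Z)Z^*-1\|_2<\varepsilon$ for $g\in F$. Represent $Z$ by unitaries $z_\nu$, and put
\[
\theta_\nu=\Ad z_\nu,\qquad u^\nu_g=w^\nu_g\alpha_g(z_\nu)z_\nu^* .
\]
Since $Z\in M_\omega$, we have $\theta_\nu\to\id$. Hence $u^\nu\theta_\nu\in\cV$ for $\omega$-almost all $\nu$. But $u^\nu\theta_\nu\cdot x=w^\nu\cdot x$ by \eqref{inner}. This is a contradiction.
\end{proof}

\section{End of the proof}

\begin{lem}\label{orbit}
Let a Polish group $\Gamma$ act continuously on a metrizable space $X$, and let $x,y\in X$ have dense orbits. Suppose that for every neighbourhood $\cV$ of $1$ in $\Gamma$, the sets $\overline{\cV x}$ and $\overline{\cV y}$ are neighbourhoods of $x$ and $y$, respectively. Then $\Gamma x=\Gamma y$.
\end{lem}

\begin{proof}
Fix a complete compatible metric on $\Gamma$. For an open set $\cU\subset\Gamma$, let $\cU[x]$ be the interior of $\overline{\cU x}$. Translating the hypothesis gives $\cU x\subset\cU[x]$, and likewise for $y$. Call a pair $(\cU,\cV)$ of open sets \emph{linked} if $\cU[x]\cap\cV[y]\ne\emptyset$. The pair $(\Gamma,\Gamma)$ is linked, because both orbits are dense.

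Let $(\cU,\cV)$ be linked, put $O=\cU[x]\cap\cV[y]$, and let $\varepsilon>0$. Pick $\kappa\in\cU$ with $\kappa x\in O$, and an open set $\cU'\ni\kappa$ of diameter less than $\varepsilon$ with $\overline{\cU'}\subset\cU$. The open set $O\cap\cU'[x]$ contains $\kappa x$ and lies in $\overline{\cV y}$. So it contains $\kappa'y$ for some $\kappa'\in\cV$. Pick an open set $\cV'\ni\kappa'$ of diameter less than $\varepsilon$ with $\overline{\cV'}\subset\cV$. Then $\kappa'y\in\cU'[x]\cap\cV'[y]$, so $(\cU',\cV')$ is linked.

Repeating this with $\varepsilon=1/j$ gives linked pairs $(\cU_j,\cV_j)$ that shrink to points $\kappa_\infty,\kappa'_\infty\in\Gamma$. By continuity, $\overline{\cU_jx}$ eventually lies in any given neighbourhood of $\kappa_\infty x$, and $\overline{\cV_jy}$ in any given neighbourhood of $\kappa'_\infty y$. These two sets meet for every $j$, so $\kappa_\infty x=\kappa'_\infty y$.
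\end{proof}

\begin{proof}[Proof of Theorem B]
The hypotheses are symmetric in $x$ and $y$. So Proposition \ref{dense} shows that $\Gamma x$ and $\Gamma y$ have the same closure $X$ in $\Omega$, and Proposition \ref{local} applies to both points. By Lemma \ref{orbit}, $x=w\theta\cdot y$ for some $w\in\Gamma_0$ and $\theta\in\AInt(M)$. With $u=w^{-1}$ we get $u\cdot x=\theta\cdot y$. The three components of this equation are the two identities \eqref{conj} and $u_na_n=\tilde\theta(b_n)$.
\end{proof}

\begin{rem}
The cocycle identities for $v$ and $v'$ were used only to prove that \eqref{prod} is associative. That proof is unchanged if both identities hold up to the same scalar $3$-cocycle, because the scalars cancel. So the argument also proves the version of Theorem A for outer actions with a prescribed $3$-cocycle that is stated in \cite[Theorem 3.1]{M3}.
\end{rem}

\end{document}
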